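\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\e}{\varepsilon}
\newcommand{\pr}[1]{|#1\rangle\langle#1|}

\begin{document}
\title{A sharp continuity bound for the\\ entanglement of formation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

The entanglement of formation $E_F$ of a bipartite state is the least average
entanglement of an ensemble of pure states representing it \cite{BDSW}. It can
be evaluated only in exceptional cases, and the states to which it is applied
are usually known only approximately. One therefore needs to know how much it
can change when a state is moved by $\e$ in trace distance, given only the
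dimension $d$ of one subsystem. For the von Neumann entropy the corresponding
question is answered by Audenaert's inequality \cite{Aud}, and for the
conditional entropy it was answered recently in \cite{BCKLZ}. For the
entanglement of formation it has remained open. To our knowledge it was not even
known whether the coefficient of $\log d$ is of order $\e$, as it is for these
two entropies, or of order $\sqrt{\e}$, as in all available upper bounds.

In this paper we prove that
$$
|E_F(\rho)-E_F(\sigma)|\leq M_d(\e),
$$
where $M_d$ is given by an explicit maximization over one angle. In every
dimension $d$ this bound is attained at no fewer than $d$ values of $\e$ in the
interval $(0,1-1/d)$ and at all $\e\geq1-1/d$. At the remaining values it exceeds
the best possible bound by at most $\log(d+1)/(d+1)$, and also by a factor of at
most $e^{1/\sqrt d}$. It follows that the optimal coefficient of $\log d$ is
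$$
\kappa(\e)=\tfrac12\left(\e+\sqrt{\e(4-3\e)}\right)=\sqrt{\e}+O(\e).
$$

The first continuity bound for $E_F$ is due to Nielsen \cite{Nielsen}.
Winter \cite{Winter} obtained a bound with the leading term $\delta\log d$, where
$\delta=\sqrt{\e(2-\e)}$, and Wilde \cite{Wilde} refined it to
$\delta\log(d-1)+h(\delta)$ for $\delta\leq1-1/d$, with $h$ the binary entropy.
This is the best uniform bound that we know of, and $M_d(\e)$ is strictly smaller
for all $0<\e<1-1/d$. Sharp one-sided bounds at pure states with flat Schmidt
spectrum were found by Holevo and Shirokov \cite{HS}. In the opposite direction,
square root singularities for $d=2$ can be read off from the formulas of Wootters
\cite{Woo} and of Manne and Caves \cite{MC}, and the locking examples of
\cite{HHHO,CW2} exhibit a change of about $\frac12\log d$ at distance $\frac12$.

Continuity of convex roofs is usually proved by carrying a decomposition of one
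state over to a nearby state by means of close purifications
\cite{Nielsen,Sh1,Winter}. We carry it over by means of a positive contraction
taken from \cite{RLD}. A positive contraction can turn a vector only by
shortening it, and this constraint leads to an extremal problem for the Shannon
entropy which can be solved exactly. The states that attain the bound are built
from bosonic creation operators.

The same methods improve the known bounds for the entanglement cost and for the
squashed entanglement, and show that these measures too can change by an amount
of order $\sqrt{\e}\log d$.

\section{Preliminaries}

All Hilbert spaces are finite dimensional (see, however, remark \ref{r-inf}), and
all logarithms are natural. We write $H$ for both the von Neumann and the Shannon
entropy, $X_+$ for the positive part of a Hermitian operator $X$, and
$T(\rho,\sigma)=\frac12\|\rho-\sigma\|_1=\Tr(\rho-\sigma)_+$ for the trace
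distance. Put
$$
G_n(x)=\begin{cases}x\log(n-1)+h(x),&0\leq x\leq1-1/n,\\ \log n,&x\geq1-1/n,\end{cases}
\qquad g(x)=(1+x)\,h\!\left(\frac{x}{1+x}\right).
$$

Let $\dim\mathcal{H}_A=d\geq2$. We use the following known inequalities, each
valid for states $\rho,\sigma$ of the relevant systems with $T(\rho,\sigma)\leq x$:
\begin{align}
|H(A)_\rho-H(A)_\sigma|&\leq G_d(x),\label{aud}\\
|H(A|C)_\rho-H(A|C)_\sigma|&\leq G_{d^2}(x)\quad\text{if }\rho_C=\sigma_C,\label{blt}\\
|I(A\!:\!B|C)_\rho-I(A\!:\!B|C)_\sigma|&\leq2x\log d+2g(x).\label{cmi}
\end{align}
They are proved in \cite{Aud}, \cite{BLT} and \cite{Sh2} respectively.

For a unit vector $\psi\in\mathcal{H}_A\otimes\mathcal{H}_B$ let
$E(\psi)=H(\Tr_B\pr{\psi})$. The \emph{entanglement of formation} of a state
$\rho$ is
$$
E_F(\rho)=\min\Big\{\sum_i\pi_iE(\psi_i)\ \Big|\ \rho=\sum_i\pi_i\pr{\psi_i}\Big\}.
$$
By Carath\'eodory's theorem continuous ensembles give the same minimum. The
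\emph{entanglement cost} is $E_C(\rho)=\lim_n n^{-1}E_F(\rho^{\otimes n})$
\cite{HHT}. The \emph{squashed entanglement} $E_{sq}(\rho)$ is the infimum of
$\frac12I(A\!:\!B|C)$ over all extensions of $\rho$. Both are at most $E_F$, and
$E_{sq}$ does not increase on average under local measurements \cite{CW1}. By a
theorem of Vidal, D\"ur and Cirac \cite{VDC}, $E_C(\sigma)=E_F(\sigma)$ whenever
the restriction of $\Tr_B$ to operators on $\mathrm{supp}\,\sigma$ is an
entanglement-breaking (measure-and-prepare) channel.

The \emph{modulus of continuity} of $E_F$ is
$$
\omega_F(d,\e)=\sup\{|E_F(\rho)-E_F(\sigma)|\ |\ T(\rho,\sigma)\leq\e\},
$$
where $\dim\mathcal{H}_A=d$ and the supremum is also over $\mathcal{H}_B$. The
moduli $\omega_C$ and $\omega_{sq}$ are defined in the same way. Our lower bounds
on them use the following observation.

\begin{lemma}\label{l-sum}
Let $\alpha$ be a state and $\Phi$ a unit vector whose marginals on $B$ have
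orthogonal supports. If $E(\xi)\geq e_0$ for all unit vectors
$\xi\in\mathrm{supp}\,\alpha$, then
$E_F\big((1-\e)\alpha+\e\pr{\Phi}\big)\geq(1-\e)e_0+\e E(\Phi)$.
\end{lemma}

\textbf{Proof.} Up to a phase, each vector in a decomposition of this state is
$\sqrt{1-t}\,\xi+\sqrt t\,\Phi$ with a unit vector $\xi\in\mathrm{supp}\,\alpha$.
Its marginal on $A$ is the mixture of the marginals of $\xi$ and $\Phi$ with
weights $1-t$ and $t$. The entropy is concave, and the average of $t$ over the
decomposition is $\e$. $\square$\medskip

For $0\leq\e\leq1$ we always write $\Delta=\arcsin\sqrt{\e}$. The number
$\kappa(\e)$ is the larger root of $x^2-\e x-\e(1-\e)$. It increases from $0$ to
$1$, and $\e<\kappa(\e)<\sqrt{\e(2-\e)}$ for $0<\e<1$. It enters in two ways.
First,
\begin{equation}\label{kappa-1}
\kappa(\e)=\max_{\Delta\leq\varphi\leq\pi/2}
\left[\e+(1-\e)\sin^2\varphi-\sin^2(\varphi-\Delta)\right].
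\end{equation}
Indeed, the bracket equals the quadratic form
$2\sqrt{\e(1-\e)}\cos\varphi\sin\varphi+\e\sin^2\varphi$, whose larger eigenvalue
is $\kappa(\e)$. For $0<\e<1$ it is attained at
$\tan\varphi=\kappa(\e)/\sqrt{\e(1-\e)}>\tan\Delta$. Second,
\begin{equation}\label{kappa-2}
\Tr\big(\pr{\psi}-\pr{\chi}\big)_+\leq\kappa(1-w)\quad\text{if}\quad
\|\psi\|=1,\quad w=\|\chi\|^2\leq|\langle\psi|\chi\rangle|.
\end{equation}
Indeed, on a plane containing $\psi$ and $\chi$ the operator
$\pr{\psi}-\pr{\chi}$ has trace $1-w\geq0$ and determinant
$|\langle\psi|\chi\rangle|^2-w\in[-w(1-w),0]$.

\section{Passing to a nearby state}

The next lemma is a form of the Datta--Renner lemma \cite{DR}. The use of the
operator geometric mean, which makes $K$ positive, is due to Regula, Lami and
Datta \cite{RLD}. We include the short proof.

\begin{lemma}\label{l-K}
If $T(\rho,\sigma)\leq\e$, there is an operator $K$ such that
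$$
0\leq K\leq I,\qquad K\rho K\leq\sigma,\qquad\Tr K\rho K\geq1-\e.
$$
\end{lemma}

\textbf{Proof.} Let $\tau=\sigma+(\rho-\sigma)_+$. Then $\tau\geq\rho$,
$\tau\geq\sigma$ and $\Tr\,\tau\leq1+\e$. We may work on the support of $\tau$. Put
$$
K=\tau^{-1/2}\big(\tau^{1/2}\sigma\tau^{1/2}\big)^{1/2}\tau^{-1/2}\geq0.
$$
Since $\tau^{1/2}\sigma\tau^{1/2}\leq\tau^2$ and the square root is operator
monotone, $K\leq I$. Further, $K\rho K\leq K\tau K=\sigma$ and
$\Tr(I-K^2)\rho\leq\Tr(I-K^2)\tau=\Tr\,\tau-1\leq\e$. $\square$\medskip

Positivity of $K$ is used through the inequality $K^2\leq K$, that is,
\begin{equation}\label{turn}
\|K\psi\|^2\leq\langle\psi|K\psi\rangle\quad\text{for all }\psi.
\end{equation}
Thus, if $K$ turns a unit vector through an angle $\vartheta$, the squared length
of the image is at most $\cos^2\vartheta$.

The following consequence is needed only in subsection 5.2. It replaces
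$\sqrt{\e(2-\e)}$ by $\kappa(\e)$ in the trace distance estimate given by Winter's
quantum coupling \cite{Winter}; compare also the sharpened gentle measurement
lemma in \cite{RLD}.

\begin{proposition}\label{p-channel}
If $T(\rho,\sigma)\leq\e$, there is a channel $\Lambda$ such that
$\Lambda(\rho)=\sigma$ and
$T\big(\hat\rho,(\Lambda\otimes\mathrm{Id})(\hat\rho)\big)\leq\kappa(\e)$ for every
extension $\hat\rho$ of $\rho$.
\end{proposition}

\textbf{Proof.} Take $K$ from lemma \ref{l-K} and put $w=\Tr K\rho K$. Choose a
state $\varsigma$ with $(1-w)\varsigma=\sigma-K\rho K$ and let
$\Lambda(X)=KXK+\Tr[(I-K^2)X]\,\varsigma$. This is a channel taking $\rho$ to
$\sigma$. By monotonicity of $T$ it is enough to consider a pure extension
$\hat\rho=\pr{\psi}$. Then $(\Lambda\otimes\mathrm{Id})(\hat\rho)\geq\pr{\chi}$
with $\chi=(K\otimes I)\psi$. By (\ref{turn}) and (\ref{kappa-2}) the distance is
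at most $\kappa(1-w)\leq\kappa(\e)$. $\square$

\section{An extremal problem for the Shannon entropy}

For $0\leq\theta\leq\pi/2$ consider the distribution
$$
p_\theta=\Big(\cos^2\theta,\ \frac{\sin^2\theta}{d-1},\ \dots,\ \frac{\sin^2\theta}{d-1}\Big)
$$
on $d$ points and its entropy $f(\theta)=h(\sin^2\theta)+\sin^2\theta\,\log(d-1)$.
Define angles $\varphi_0>\varphi_1>\dots$ in $(0,\pi/2)$ by
\begin{equation}\label{phi-k}
\sin^2\varphi_k=\frac{d-1}{k+d},\qquad k=0,1,2,\dots
\end{equation}
The function $f$ increases from $0$ to $\log d$ on $[0,\varphi_0]$ and decreases on
$[\varphi_0,\pi/2]$. The condition $\Delta\leq\varphi_0$ is equivalent to
$\e\leq1-1/d$. For such $\e$ we define
\begin{equation}\label{M-def}
M_d(\e)=\e\log d+\max_{\Delta\leq\varphi\leq\varphi_0}
\big[(1-\e)f(\varphi)-f(\varphi-\Delta)\big],\qquad\Delta=\arcsin\sqrt{\e},
\end{equation}
and for $\e\geq1-1/d$ we put $M_d(\e)=\log d$. The proof of the next lemma is a
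calculation, given in the Appendix.

\begin{lemma}\label{l-M}
{\rm A)} The function $M_d$ is continuous and concave on $[0,1]$, and strictly
increasing on $[0,1-1/d]$.

{\rm B)} For $0<\e<1-1/d$ the maximum in (\ref{M-def}) is attained at a single
point $\varphi(\e)$, and $\Delta<\varphi(\e)<\varphi_0$.

{\rm C)} For every integer $k\geq1$ such that
\begin{equation}\label{k-cond}
(k+2-d)\log(k+1)<2(k+d)
\end{equation}
there is $\e_k\in(0,1-1/d)$ with $\varphi(\e_k)=\varphi_k$.
\end{lemma}

Condition (\ref{k-cond}) holds at least for $k=1,\dots,d$, and by part B the
numbers $\e_k$ are distinct. The function $M_d$ is the value of the following
extremal problem.

\begin{proposition}\label{p-scalar}
Let $p$ and $q$ be probability distributions on $d$ points such that
$\sum_i\sqrt{p_iq_i}\geq\sqrt{1-\e}$. Then
$$
\e\log d+(1-\e)H(q)-H(p)\leq M_d(\e).
$$
\end{proposition}

\textbf{Proof.} The cases $\e=0$ and $\e\geq1-1/d$ are trivial, so let
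$c=1-\e\in(1/d,1)$. Denote by $m_0$ the maximum in (\ref{M-def}), and note that
$m_0\geq cf(\Delta)>0$. For $u\in\mathbb{R}^d$ put $S(u)=-\sum_iu_i^2\log u_i^2$.
Let the pair $(u,v)$ maximize
$$
J=cS(v)-S(u)
$$
over all unit vectors in $\mathbb{R}^d$ with $\langle u,v\rangle\geq\sqrt c$. We
have to show that $J\leq m_0$.

Taking absolute values of the entries and sorting them does not change $J$ and
does not decrease $\langle u,v\rangle$. So we may assume that both vectors are
nonnegative and nonincreasing. We may also assume $u\neq v$, since otherwise
$J\leq0$. Then $u$ and $v$ are linearly independent.

\emph{Step 1. There are two disjoint sets of indices such that $u$ and $v$ are
constant on each of them and vanish outside their union.}

The function $S$ is continuously differentiable with gradient $-2u-4\tilde u$,
where $\tilde u_i=u_i\log|u_i|$ and $0\log0=0$. Rotating $u$ and $v$ together
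preserves the constraints. Hence
$\langle\tilde u,Xu\rangle=c\langle\tilde v,Xv\rangle$ for every antisymmetric
matrix $X$, which means that
\begin{equation}\label{wedge}
u\wedge\tilde u=c\;v\wedge\tilde v.
\end{equation}
If both sides vanish, then each of $u$ and $v$ is constant on its support. The
supports are nested, and we take the smaller one and their difference.

Otherwise (\ref{wedge}) shows that $u,\tilde u,v,\tilde v$ lie in one plane, so that
$$
\tilde u=a\,u+b\,v,\qquad\tilde v=a'v+b'u,\qquad b=-cb'\neq0.
$$
In particular $u$ and $v$ have the same support. On this support put
$z_i=\log(v_i/u_i)$. Then $\log u_i=a-cb'e^{z_i}$ and $\log v_i=a'+b'e^{-z_i}$, and
so every $z_i$ solves the equation
$$
z=a'-a+b'\,(e^{-z}+ce^{z}).
$$
The function $e^{-z}+ce^z$ is strictly convex, so there are at most two solutions.
Since $z_i$ determines $u_i$ and $v_i$, the claim follows.

\emph{Step 2. Reduction to the distributions $p_\theta$.}

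Both sets are nonempty because $u\neq v$. Let $j$ and $n$ be their sizes, and let
$x$ and $y$ be the masses of the second set under $(u_i^2)$ and $(v_i^2)$. We
number the sets so that $x\leq y$. Then
$$
J=c\,h(y)-h(x)+\big[c(1-y)-(1-x)\big]\log j+(cy-x)\log n,
$$
and the coefficient of $\log j$ is nonpositive.

If $cy\leq x$, then $x=cy+(1-c)y'$ for some $y'\in[0,1]$. Concavity of $h$ gives
$h(x)\geq c\,h(y)$, and hence $J\leq0$.

Let $cy>x$. Write $x=\sin^2\theta$ and $y=\sin^2\varphi$. Since $n\leq d-1$, we have
$J\leq cf(\varphi)-f(\theta)$. Also $0\leq\varphi-\theta\leq\Delta$, because
$\langle u,v\rangle=\cos(\varphi-\theta)$. If $\theta\geq\varphi_0$, then
$f(\varphi)\leq f(\theta)$ and again $J\leq0$. If $\theta<\varphi_0$, put
$\varphi'=\min\{\theta+\Delta,\varphi_0\}\in[\Delta,\varphi_0]$. Then
$f(\varphi)\leq f(\varphi')$ and $f(\theta)\geq f(\varphi'-\Delta)$, so
$J\leq m_0$. $\square$

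\begin{corollary}\label{c-M}
For all $\e\in[0,1]$,
$$
\kappa(\e)\log(d-1)-\log2\ \leq\ M_d(\e)\ \leq\ G_d(\kappa(\e)).
$$
\end{corollary}

\textbf{Proof.} For the first inequality apply proposition \ref{p-scalar} to
$p=p_{\varphi-\Delta}$ and $q=p_\varphi$, where $\varphi$ is the maximizer in
(\ref{kappa-1}).

The second one is trivial for $\e\geq1-1/d$. Otherwise define $p$ and $q$ in the
same way from the maximizer in (\ref{M-def}), and let $q'_i=(1-\e)q_i+\e/d$. By
concavity $M_d(\e)\leq H(q')-H(p)$. Applying (\ref{kappa-2}) to the vectors
$(\sqrt{p_i})$ and $(\sqrt{(1-\e)q_i})$ we obtain
$\sum_i(p_i-q'_i)_+\leq\kappa(\e)$. It remains to use (\ref{aud}). $\square$\medskip

By this corollary and lemma \ref{l-M}A, for $0<\e<1-1/d$ the number $M_d(\e)$ is
strictly smaller than the bound $G_d(\sqrt{\e(2-\e)})$ of \cite{Wilde}.

\section{The continuity bounds}

\subsection{The entanglement of formation}

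We can now state the main result.

\begin{theorem}\label{t-main}
Let $d\geq2$ and $0\leq\e\leq1$.

{\rm A)} If $\dim\mathcal{H}_A=d$, and $\rho,\sigma$ are states on
$\mathcal{H}_A\otimes\mathcal{H}_B$ with $\frac12\|\rho-\sigma\|_1\leq\e$, then
$$
|E_F(\rho)-E_F(\sigma)|\leq M_d(\e).
$$

{\rm B)} This bound is attained for every $\e\geq1-1/d$ and for each of the values
$\e=\e_k$ in lemma \ref{l-M}C.

{\rm C)} For all $\e$,
$$
\omega_F(d,\e)\geq M_d(\e)-\frac{\log(d+1)}{d+1}\qquad\text{and}\qquad
\omega_F(d,\e)\geq e^{-1/\sqrt d}\,M_d(\e).
$$
\end{theorem}

Parts B and C rest on the next lemma. Its states $\rho$ are the isotropic states
of \cite{TV} when $k=0$, and for $d=2$ they are, up to a local unitary, the
rotationally symmetric states of \cite{MC}. The averaging argument is that of
\cite{TV,VW}.

\begin{lemma}\label{l-states}
For every integer $k\geq0$ and every $\e\in[0,1]$ there are a space
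$\mathcal{H}_B$ and states $\rho,\sigma$ on $\mathbb{C}^d\otimes\mathcal{H}_B$ such
that $T(\rho,\sigma)\leq\e$ and
$$
E_F(\rho)\leq f\big((\varphi_k-\Delta)_+\big),\qquad
E_F(\sigma)=E_C(\sigma)\geq\e\log d+(1-\e)f(\varphi_k).
$$
\end{lemma}

\textbf{Proof.} Let $\mathcal{S}_k$ be the symmetric subspace of
$(\mathbb{C}^d)^{\otimes k}$ and let $b_1^*,\dots,b_d^*$ be the bosonic creation
operators, so that $b_ib_j^*-b_j^*b_i=\delta_{ij}$. Since
$\sum_jb_jb_j^*=k+d$ on $\mathcal{S}_k$, the formula
$$
V\xi=\frac{1}{\sqrt{k+d}}\sum_{j=1}^d|j\rangle\otimes b_j^*\xi
$$
defines an isometry $V:\mathcal{S}_k\to\mathbb{C}^d\otimes\mathcal{S}_{k+1}$. Put
$\alpha=VV^*/\dim\mathcal{S}_k$ and
$\mathcal{H}_B=\mathcal{S}_{k+1}\oplus\mathbb{C}^d$. Let $\Phi$ be a maximally
entangled vector between $A$ and the second summand of $\mathcal{H}_B$, and let
$$
\sigma=(1-\e)\alpha+\e\pr{\Phi}.
$$

For a unit vector $\xi\in\mathcal{S}_k$ the marginal of $V\xi$ on $A$ has the entries
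$$
\frac{\langle b_j^*\xi|b_i^*\xi\rangle}{k+d}
=\frac{\delta_{ij}+\langle b_i\xi|b_j\xi\rangle}{k+d}.
$$
Hence it equals $(I+k\gamma)/(k+d)$ for some state $\gamma$. If $\gamma$ is pure,
its spectrum is $p_{\varphi_k}$. By concavity $E(V\xi)\geq f(\varphi_k)$ for all
$\xi$, and lemma \ref{l-sum} gives the bound on $E_F(\sigma)$.

The identity on $\mathcal{S}_{k+1}$ is a multiple of
$\int\pr{z^{\otimes(k+1)}}\,dz$, where $z$ runs over the unit sphere of
$\mathbb{C}^d$. Moreover
$\langle z^{\otimes(k+1)}|b_j^*\xi\rangle=\sqrt{k+1}\,\bar z_j\langle z^{\otimes k}|\xi\rangle$.
Therefore
$$
\Tr_B\,VXV^*=\mathrm{const}\int\langle z^{\otimes k}|X|z^{\otimes k}\rangle\,\pr{\bar z}\,dz.
$$
The partial trace also annihilates the cross terms between $V\mathcal{S}_k$ and
$\Phi$. So it is a measure-and-prepare channel on $\mathrm{supp}\,\sigma$, and
$E_C(\sigma)=E_F(\sigma)$ by \cite{VDC}.

To construct $\rho$ let $\xi_0=|1\rangle^{\otimes k}$ and consider the orthonormal
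vectors
$$
x=|1\rangle\otimes|1\rangle^{\otimes(k+1)},\qquad
y=\frac{1}{\sqrt{d-1}}\sum_{j=2}^d|j\rangle\otimes b_j^*\xi_0.
$$
The vector $\psi_\theta=\cos\theta\,x+\sin\theta\,y$ has $E(\psi_\theta)=f(\theta)$.
We have $V\xi_0=\psi_{\varphi_k}$, $V^*x=\cos\varphi_k\,\xi_0$ and
$V^*y=\sin\varphi_k\,\xi_0$. So the unit vector
$\eta=\sin\varphi_k\,x-\cos\varphi_k\,y$ is orthogonal to $V\mathcal{S}_k$, and
\begin{equation}\label{rotate}
\psi_{\varphi_k-\Delta}=\sqrt{1-\e}\;V\xi_0+\sqrt{\e}\;\eta.
\end{equation}

The group $U(d)$ acts on $\mathbb{C}^d\otimes\mathcal{S}_{k+1}$ by the local
unitaries $W_U=\bar U\otimes U^{\otimes(k+1)}$, and $W_UV=VU^{\otimes k}$. The
irreducible representation $\mathcal{S}_k$ occurs in this space exactly once,
because by Pieri's rule $\mathcal{S}_{k+1}$ occurs exactly once in
$\mathbb{C}^d\otimes\mathcal{S}_k$. The operator
$\int W_U|\eta\rangle\langle V\xi_0|W_U^*\,dU$ intertwines $V\mathcal{S}_k$ with its
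orthogonal complement, so it vanishes by Schur's lemma. Hence for
$\Delta\leq\varphi_k$ formula (\ref{rotate}) gives
$$
\rho:=\int W_U\pr{\psi_{\varphi_k-\Delta}}W_U^*\,dU=(1-\e)\alpha+\e\beta,\qquad
\beta=\int W_U\pr{\eta}W_U^*\,dU,
$$
and $E_F(\rho)\leq f(\varphi_k-\Delta)$.

For $\Delta=\varphi_k$ this state is separable, and we keep it as $\rho$ for all
$\Delta>\varphi_k$. In every case both $\rho$ and $\sigma$ dominate $(1-\e)\alpha$,
so $T(\rho,\sigma)\leq\e$. $\square$\medskip

\textbf{Proof of theorem \ref{t-main}.} A) Let $\rho=\sum_i\pi_i\pr{\psi_i}$ be an
optimal decomposition and take $K$ from lemma \ref{l-K}. Write
$K\psi_i=\sqrt{w_i}\,\chi_i$ with unit vectors $\chi_i$. The operator
$\sigma-\sum_i\pi_iw_i\pr{\chi_i}$ is positive and has trace
$\sum_i\pi_i(1-w_i)\leq\e$. Decomposing it into pure states in any way, we obtain
$$
E_F(\sigma)\leq\sum_i\pi_i\big[w_iE(\chi_i)+(1-w_i)\log d\big].
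$$
By (\ref{turn}) we have $|\langle\psi_i|\chi_i\rangle|\geq\sqrt{w_i}$. Let $p$ and
$q$ be the spectra of the marginals of $\psi_i$ and $\chi_i$ on $A$, in
nonincreasing order. Von Neumann's trace inequality gives
$\sum_j\sqrt{p_jq_j}\geq|\langle\psi_i|\chi_i\rangle|$. By proposition
\ref{p-scalar} the $i$-th bracket is therefore at most $E(\psi_i)+M_d(1-w_i)$.
Since $M_d$ is concave and nondecreasing,
$$
E_F(\sigma)-E_F(\rho)\leq\sum_i\pi_iM_d(1-w_i)\leq M_d(\e).
$$
The roles of $\rho$ and $\sigma$ can be exchanged.

B) For the states of lemma \ref{l-states} the difference $E_F(\sigma)-E_F(\rho)$ is
at least
\begin{equation}\label{Mk}
M_{d,k}(\e)=\e\log d+(1-\e)f(\varphi_k)-f\big((\varphi_k-\Delta)_+\big).
\end{equation}
We have $M_{d,0}(\e)=\log d$ for $\e\geq1-1/d$, and $M_{d,k}(\e_k)=M_d(\e_k)$ by the
choice of $\e_k$.

C) We may assume $0<\e<1-1/d$. Let $\varphi=\varphi(\e)$ and choose $k\geq1$ with
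$\varphi_k\leq\varphi<\varphi_{k-1}$. We compare $M_{d,k}(\e)$ with $M_d(\e)$.

The derivative of $f(\theta)$ with respect to $\sin^2\theta$ is
$\ell(\theta)=\log((d-1)\cot^2\theta)$. It is at most $\log(k+1)$ on
$[\varphi_k,\varphi_{k-1}]$. Hence
\begin{align*}
M_d(\e)-M_{d,k}(\e)&\leq f(\varphi_{k-1})-f(\varphi_k)
\leq\frac{(d-1)\log(k+1)}{(k+d-1)(k+d)}\\
&\leq\frac{\log(k+d)}{k+d}\leq\frac{\log(d+1)}{d+1}.
\end{align*}

For the second estimate put $r=\varphi_k/\varphi\leq1$. The function
$f'(\theta)/\theta=\ell(\theta)\,\theta^{-1}\sin2\theta$ decreases on
$(0,\varphi_0)$, so $f'(r\theta)\geq rf'(\theta)$ there. Since
$(\varphi_k-\Delta)_+\leq r(\varphi-\Delta)$, we get
$$
f(\varphi_k)-f\big((\varphi_k-\Delta)_+\big)\geq
r\int_{\varphi-\Delta}^{\varphi}f'(r\theta)\,d\theta\geq
r^2\big[f(\varphi)-f(\varphi-\Delta)\big].
$$
Also $\e(\log d-f(\varphi_k))\geq\e(\log d-f(\varphi))\geq0$. Adding the two
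estimates gives $M_{d,k}(\e)\geq r^2M_d(\e)$. Finally, let
$s(t)=\arctan\sqrt{(d-1)/t}$, so that $\varphi_k=s(k+1)$. For $t\geq1$,
$$
-\frac{2s'(t)}{s(t)}=\frac{\sin s\,\cos s}{t\,s}\leq\frac{\cos s}{t}
=\frac{1}{\sqrt{t(t+d-1)}}\leq\frac{1}{\sqrt d}.
$$
Integrating over $[k,k+1]$ we obtain
$r^2\geq(\varphi_k/\varphi_{k-1})^2\geq e^{-1/\sqrt d}$. $\square$\medskip

Together with corollary \ref{c-M} the theorem gives the following.

\begin{corollary}\label{c-main}
We have $\omega_F(d,\e)=\kappa(\e)\log d+O(1)$ uniformly in $d$ and $\e$. Moreover
$\omega_F(d,\e)/M_d(\e)\to1$ as $d\to\infty$, uniformly in $\e\in(0,1]$.
\end{corollary}

\begin{example}\rm
For $d=2$ condition (\ref{k-cond}) holds for $k=1,\dots,10$, so the bound is
attained at ten points of the interval $(0,\frac12)$. One of them is
$\e_4\approx0.072$, where $\omega_F=M_2\approx0.36$. The bound of \cite{Wilde} at
this point is about $0.66$.
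\end{example}

\begin{remark}\label{r-inf}\rm
Part A of the theorem also holds for separable infinite dimensional
$\mathcal{H}_B$. Apply to $\rho$ and $\sigma$ the same sequence of channels on $B$
which have finite dimensional outputs and converge pointwise to the identity. Then
pass to the limit, using the continuity of $E_F$ proved for this case in
\cite{Winter}.
\end{remark}

In lemma \ref{l-states} the system $B$ may be much larger than $A$. This is not
necessary for the leading term, as the next proposition shows. It is proved in the
Appendix.

\begin{proposition}\label{p-square}
For fixed $\e\in(0,1)$ there are states $\rho_d,\sigma_d$ on
$\mathbb{C}^d\otimes\mathbb{C}^d$ such that $T(\rho_d,\sigma_d)\leq\e$ and
$E_F(\sigma_d)-E_F(\rho_d)\geq(\kappa(\e)-o(1))\log d$ as $d\to\infty$.
\end{proposition}

\subsection{The entanglement cost and the squashed entanglement}

The upper bounds in the following theorem were previously available with
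$\sqrt{\e(2-\e)}$ in place of $\kappa(\e)$. For $E_C$ see \cite{Winter,BLT}; for
$E_{sq}$ this follows from (\ref{cmi}) and Uhlmann's theorem by the argument of
\cite{CW1}.

\begin{theorem}\label{t-other}
Let $d\geq2$ and $0\leq\e\leq1$.

{\rm A)} We have $\omega_C(d,\e)\leq G_{d^2}(\kappa(\e))$, and both lower bounds in
theorem \ref{t-main}C hold for $\omega_C$.

{\rm B)} We have
$$
\Big(\frac{\e}{2}+\sqrt{\e(1-\e)}\Big)\log\Big\lfloor\frac d2\Big\rfloor\ \leq\
\omega_{sq}(d,\e)\ \leq\ \kappa(\e)\log d+g(\kappa(\e)).
$$
\end{theorem}

\textbf{Proof.} For the upper bounds let $T(\rho,\sigma)\leq\e$ and take $\Lambda$
from proposition \ref{p-channel}.

A) We follow the telescoping argument of \cite{Winter}. Let $\Omega$ be a state of
another pair $A'B'$ and $\{\pi_i,\psi_i\}$ an optimal decomposition of
$\rho\otimes\Omega$. Put $\hat\rho=\sum_i\pi_i\pr{\psi_i}\otimes\pr{i}_X$ and
$\hat\sigma=(\Lambda\otimes\mathrm{Id})(\hat\rho)$. Then
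$$
E_F(\rho\otimes\Omega)=H(AA'|X)_{\hat\rho},\qquad
E_F(\sigma\otimes\Omega)\leq H(AA'|X)_{\hat\sigma}.
$$
The states $\hat\rho$ and $\hat\sigma$ agree on $A'X$ and are at distance at most
$\kappa(\e)$. By (\ref{blt}),
$$
E_F(\sigma\otimes\Omega)-E_F(\rho\otimes\Omega)\leq
H(A|A'X)_{\hat\sigma}-H(A|A'X)_{\hat\rho}\leq G_{d^2}(\kappa(\e)).
$$
Replacing the factors of $\rho^{\otimes n}$ by $\sigma$ one at a time gives the
upper bound. Lemma \ref{l-states} and the inequality $E_C\leq E_F$ give
$\omega_C\geq M_{d,k}$ for all $k$. This is all that was used in the proof of
theorem \ref{t-main}C.

B) The channel $\Lambda$ turns any extension of $\rho$ into an extension of $\sigma$
at distance at most $\kappa(\e)$. So the upper bound follows from (\ref{cmi}).

For the lower bound let $m=\lfloor d/2\rfloor$. On the span of the vectors
$|i\rangle\otimes|i\rangle$, $1\leq i\leq2m$, consider the operators
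$$
Z=\begin{pmatrix}0&F\\F^*&0\end{pmatrix},\qquad\alpha=\frac{I+Z}{2m},\qquad
\rho=\frac{I+(1-2\e)Z}{2m}\geq(1-\e)\alpha,
$$
where $F$ is the $m\times m$ Fourier matrix. The state $\alpha$ is the flower state
of \cite{HHHO,CW2}, and Christandl and Winter \cite{CW2} proved that
$E_{sq}(\alpha)=\log2+\frac12\log m$. Let $\sigma=(1-\e)\alpha+\e\pr{\Phi}$, where
$\Phi$ is maximally entangled of Schmidt rank $2m$ and is supported on an
additional direct summand of $\mathcal{H}_B$. Then $T(\rho,\sigma)\leq\e$. A
measurement on $B$ separates the two terms of $\sigma$, so
$$
E_{sq}(\sigma)\geq(1-\e)E_{sq}(\alpha)+\e\log2m=\log2+\tfrac12(1+\e)\log m.
$$
On the other hand $Z^2=I$, so
$\rho^{1/2}=(\sqrt{1-s}\,I\pm\sqrt s\,Z)/\sqrt{2m}$ with
$s=\frac12-\sqrt{\e(1-\e)}$ and the sign of $1-2\e$. The columns of this matrix form
a decomposition of $\rho$. After normalization each has entanglement
$h(s)+s\log m$. Hence $E_{sq}(\rho)\leq E_F(\rho)\leq\log2+s\log m$, and
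subtracting gives the claim. $\square$

\begin{remark}\rm
The coefficients of the logarithms in part B differ by at most $\frac12\e^{3/2}$.
For $d=2$ one has $E_C=E_F$ by a recent theorem of Adesso and Fang \cite{AF}, so in
this case all of theorem \ref{t-main} holds for the entanglement cost.
\end{remark}

\section{Conclusion}

The square root of the trace distance in the known continuity bounds for $E_F$,
$E_C$ and $E_{sq}$ comes from the use of purifications, and it might have been
taken for a defect of that method. Theorems \ref{t-main} and \ref{t-other} show
that it belongs to the measures themselves. None of them satisfies a bound of the
form $a(\e)\log d+b(\e)$ with $a(\e)=o(\sqrt{\e})$.

For the entanglement of formation we have found the modulus of continuity exactly
at the points $\e_k$ and for $\e\geq1-1/d$. At all other points we have found it up
to an error which vanishes as $d\to\infty$, in both the absolute and the relative
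sense. We do not claim that $\omega_F=M_d$ at those points for fixed $d$, since our
construction realizes only the angles (\ref{phi-k}). For the entanglement cost the
coefficient of $\log d$ lies between $\kappa(\e)$ and $2\kappa(\e)$, and we have not
determined it exactly.

\section{Appendix}

\subsection{The proof of lemma \ref{l-M}}

With $\ell(\theta)=\log((d-1)\cot^2\theta)$ we have
$$
f'(\theta)=\ell(\theta)\sin2\theta,\qquad f''(\theta)=2\ell(\theta)\cos2\theta-4.
$$
The function $f'$ is continuous on $[0,\varphi_0]$, positive inside this interval
and zero at its ends. Fix $\Delta\in(0,\varphi_0)$ and let
$R(\varphi)=\cos^2\!\Delta\,f(\varphi)-f(\varphi-\Delta)$. Then $R'(\Delta)>0$ and
$R'(\varphi_0)<0$. So every maximizer in (\ref{M-def}) is interior and satisfies
\begin{equation}\label{crit}
f'(\theta)=\cos^2\!\Delta\;f'(\varphi),\qquad\theta=\varphi-\Delta.
\end{equation}

We claim that every solution of (\ref{crit}) with $0<\theta<\varphi<\varphi_0$
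satisfies
\begin{equation}\label{signs}
f''(\varphi)<0,\qquad f''(\theta)>2\tan\Delta\;f'(\theta)>0.
\end{equation}
Put $s=\tan\theta$, $t=\tan\varphi$ and $L=\log(t/s)$. Then $sL<t-s<tL$ and
$\ell(\theta)-\ell(\varphi)=2L$. Since
$\cos^2\!\Delta=(1+st)^2/((1+s^2)(1+t^2))$, equation (\ref{crit}) takes the form
$$
s(1+t^2)^2\,\ell(\theta)=t(1+st)^2\,\ell(\varphi).
$$
We have the identity $t(1+st)^2-s(1+t^2)^2=(t-s)(1-st^3)$. As
$\ell(\theta)>\ell(\varphi)>0$, it follows that $st^3<1$ and
$$
\ell(\theta)=\frac{2Lt(1+st)^2}{(t-s)(1-st^3)},\qquad
\ell(\varphi)=\frac{2Ls(1+t^2)^2}{(t-s)(1-st^3)}.
$$
Now use $\cos2\varphi=(1-t^2)/(1+t^2)$ and
$\cos2\theta-\tan\Delta\,\sin2\theta=(1-st)/(1+st)$. This gives
\begin{align*}
1+\tfrac14f''(\varphi)&=\frac{sL}{t-s}\cdot\frac{1-t^4}{1-st^3}<1,\\
1+\tfrac14\big[f''(\theta)-2\tan\Delta\,f'(\theta)\big]
&=\frac{tL}{t-s}\cdot\frac{1-s^2t^2}{1-st^3}>1,
\end{align*}
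where the inequalities hold because $s^2t^2<st^3<t^4$. This proves (\ref{signs}).

By (\ref{signs}), $R''=\cos^2\!\Delta\,f''(\varphi)-f''(\theta)<0$ at every critical
point of $R$. So there is only one critical point, which proves part B.

By the implicit function theorem this point depends smoothly on $\Delta$. It
increases with $\Delta$, because at the critical point
$$
\frac{\partial R'}{\partial\Delta}=f''(\theta)-\sin2\Delta\,f'(\varphi)
=f''(\theta)-2\tan\Delta\,f'(\theta)>0.
$$
Differentiating (\ref{M-def}) and using (\ref{crit}) we find
$$
M_d'(\e)=\log d-f(\varphi)+\tfrac12\cot\Delta\;f'(\varphi)>0,\qquad\varphi=\varphi(\e).
$$
The positive quantities $\log d-f(\varphi)$, $\cot\Delta$ and $f'(\varphi)$ all
decrease as $\e$ grows, the last one by (\ref{signs}). Hence $M_d$ is concave and
strictly increasing on $(0,1-1/d)$. Expression (\ref{M-def}) is continuous on
$[0,1-1/d]$ and equals $\log d$ at the right end. This proves part A.

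Finally, $\ell(\varphi_k)=\log(k+1)$ and $\cos2\varphi_k=(k+2-d)/(k+d)$, so
(\ref{k-cond}) says that $f''(\varphi_k)<0$. Consider the function
$$
\Delta\mapsto\cos^2\!\Delta\;f'(\varphi_k)-f'(\varphi_k-\Delta).
$$
It vanishes at $0$ with derivative $f''(\varphi_k)<0$, and for $k\geq1$ it is
positive at $\Delta=\varphi_k$. So it has a zero $\Delta_k\in(0,\varphi_k)$. For
$\e_k=\sin^2\Delta_k$ the angle $\varphi_k$ is a critical point of $R$, and hence
it is the maximizer. This proves part C. $\square$

\subsection{The proof of proposition \ref{p-square}}

Let $\varphi\in(\Delta,\pi/2)$ be the maximizer in (\ref{kappa-1}). Put
$m=\lfloor d/2\rfloor$, $n=\lfloor m\cos^2\varphi\rfloor$ and
$s=\lfloor m/\log^2m\rfloor$. Identify the span of the vectors
$x_i=|i\rangle\otimes|i\rangle$, $1\leq i\leq m$, with $\mathbb{C}^m$. The
entanglement of a unit vector in this span is the Shannon entropy of the squared
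moduli of its coordinates.

Let $\Pi$ be a Haar random projector of rank $n$ in $\mathbb{C}^m$. By L\'evy's
lemma (see, for example, \cite{HLW}) there are absolute constants $c_1,c_2>0$ such
that for each fixed unit vector $x$
$$
\Pr\big\{|\langle x|\Pi|x\rangle-n/m|>t\big\}\leq c_1e^{-c_2mt^2}.
$$
There are at most $m^s$ coordinate subspaces of dimension $s$. The unit sphere of
each has a $\frac14$-net with at most $9^{2s}$ points. The norm of a Hermitian
operator is at most twice the largest modulus of its quadratic form on such a net.
Take $t=(\log m)^{-1/4}$, so that $s\log(81m)=o(mt^2)$. By the union bound, for large
$m$ there is $\Pi$ such that
\begin{equation}\label{sparse}
\langle x|\Pi|x\rangle=\cos^2\varphi+o(1)
\end{equation}
uniformly over all unit vectors $x$ with at most $s$ nonzero coordinates.

Let $\xi$ be a unit vector in the range of $\Pi$, and let $P$ be the projector onto
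its $s$ largest coordinates. By (\ref{sparse}),
$\|P\xi\|^2\leq\|P\Pi P\|\leq\cos^2\varphi+o(1)$. Each of the other coordinates has
squared modulus at most $1/s$. Hence
$$
E(\xi)\geq(\sin^2\varphi-o(1))\log s=(\sin^2\varphi-o(1))\log d.
$$
Let $\Phi=m^{-1/2}\sum_{i=m+1}^{2m}|i\rangle\otimes|i\rangle$ and
$$
\sigma_d=(1-\e)\frac{\Pi}{n}+\e\pr{\Phi},\qquad
\rho_d=(1-\e)\frac{\Pi}{n}+\e\,\frac{I_{\mathbb{C}^m}-\Pi}{m-n}.
$$
Then $T(\rho_d,\sigma_d)=\e$, and lemma \ref{l-sum} gives
$$
E_F(\sigma_d)\geq\big(\e+(1-\e)\sin^2\varphi-o(1)\big)\log d.
$$

We have $\rho_d=\sum_i\pr{y_i}$ with $y_i=\rho_d^{1/2}x_i$. By (\ref{sparse}),
uniformly in $i$,
$$
m\|y_i\|^2=1+o(1),\qquad
\sqrt m\,\langle x_i|y_i\rangle=\cos(\varphi-\Delta)+o(1).
$$
So each normalized $y_i$ has one coordinate of squared modulus
$\cos^2(\varphi-\Delta)+o(1)$. Therefore
$E_F(\rho_d)\leq\log2+(\sin^2(\varphi-\Delta)+o(1))\log d$, and the proposition
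follows from (\ref{kappa-1}). $\square$

\begin{thebibliography}{99}

\bibitem{AF} G. Adesso, K. Fang, Entanglement cost of all qubit-qudit states,
arXiv:2612.26557.

\bibitem{Aud} K.M.R. Audenaert, A sharp continuity estimate for the von Neumann
entropy, J. Phys. A 40, 8127 (2007).

\bibitem{BDSW} C.H. Bennett, D.P. DiVincenzo, J.A. Smolin, W.K. Wootters,
Mixed-state entanglement and quantum error correction, Phys. Rev. A 54, 3824 (1996).

\bibitem{BCKLZ} M. Berta, P. Costa Rico, G. Kossmann, L. Lami, J.A. Zeiss, Sharp
continuity of quantum conditional entropy, arXiv:2607.24687.

\bibitem{BLT} M. Berta, L. Lami, M. Tomamichel, Continuity of entropies via integral
representations, IEEE Trans. Inf. Theory 71 (2025).

\bibitem{CW1} M. Christandl, A. Winter, ``Squashed entanglement'': an additive
entanglement measure, J. Math. Phys. 45, 829 (2004).

\bibitem{CW2} M. Christandl, A. Winter, Uncertainty, monogamy, and locking of
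quantum correlations, IEEE Trans. Inf. Theory 51, 3159 (2005).

\bibitem{DR} N. Datta, R. Renner, Smooth entropies and the quantum information
spectrum, IEEE Trans. Inf. Theory 55, 2807 (2009).

\bibitem{HHT} P.M. Hayden, M. Horodecki, B.M. Terhal, The asymptotic entanglement
cost of preparing a quantum state, J. Phys. A 34, 6891 (2001).

\bibitem{HLW} P. Hayden, D.W. Leung, A. Winter, Aspects of generic entanglement,
Commun. Math. Phys. 265, 95 (2006).

\bibitem{HS} A.S. Holevo, M.E. Shirokov, Log-Sobolev inequality, von Neumann entropy
and Entanglement of Formation, arXiv:2609.12667.

\bibitem{HHHO} K. Horodecki, M. Horodecki, P. Horodecki, J. Oppenheim, Locking
entanglement with a single qubit, Phys. Rev. Lett. 94, 200501 (2005).

\bibitem{MC} K.K. Manne, C.M. Caves, Entanglement of formation of rotationally
symmetric states, arXiv:quant-ph/0506151.

\bibitem{Nielsen} M.A. Nielsen, Continuity bounds for entanglement, Phys. Rev. A 61,
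064301 (2000).

\bibitem{RLD} B. Regula, L. Lami, N. Datta, Tight relations and equivalences between
smooth relative entropies, arXiv:2501.12447.

\bibitem{Sh1} M.E. Shirokov, Continuity of the von Neumann entropy, Commun. Math.
Phys. 296, 625 (2010).

\bibitem{Sh2} M.E. Shirokov, Tight continuity bounds for the quantum conditional
mutual information, for the Holevo quantity and for capacities of quantum channels,
arXiv:1512.09047; J. Math. Phys. 58, 102202 (2017).

\bibitem{TV} B.M. Terhal, K.G.H. Vollbrecht, Entanglement of formation for isotropic
states, Phys. Rev. Lett. 85, 2625 (2000).

\bibitem{VDC} G. Vidal, W. D\"ur, J.I. Cirac, Entanglement cost of bipartite mixed
states, Phys. Rev. Lett. 89, 027901 (2002).

\bibitem{VW} K.G.H. Vollbrecht, R.F. Werner, Entanglement measures under symmetry,
Phys. Rev. A 64, 062307 (2001).

\bibitem{Wilde} M.M. Wilde, Optimal uniform continuity bound for conditional entropy
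of classical--quantum states, Quantum Inf. Process. 19, 61 (2020).

\bibitem{Winter} A. Winter, Tight uniform continuity bounds for quantum entropies:
conditional entropy, relative entropy distance and energy constraints, Commun. Math.
Phys. 347, 291 (2016).

\bibitem{Woo} W.K. Wootters, Entanglement of formation of an arbitrary state of two
qubits, Phys. Rev. Lett. 80, 2245 (1998).

\end{thebibliography}
\end{document}
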